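# LANDING OF EXTERNAL RAYS FOR REGULAR POLYNOMIAL ENDOMORPHISMS OF $\mathbf C^2$

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

Let $f:\mathbf C^2\to\mathbf C^2$ be a polynomial mapping of degree $d\ge2$ which is regular, that is, which extends holomorphically to $\mathbf P^2$. It has a Julia set $J\subset\mathbf C^2$, the support of its equilibrium measure. On the line at infinity $\Pi$ it induces a rational map $f_\Pi$, with Julia set $J_\Pi$. External rays start from $J_\Pi$ and descend through the set $W^s(J_\Pi)$ of points whose orbits tend to $J_\Pi$. The purpose of this paper is to give a short proof of the theorem of Bedford and Jonsson that these rays land continuously on $J$.

It is useful to recall what happens in one variable. Suppose a polynomial is expanding on its Julia set and has no escaping critical point. Then successive pieces of a ray shrink geometrically, and the rays land continuously (Douady and Hubbard [DH]). The same estimate works in $\mathbf C^2$ once the rays are near $J$. The difficulty is to get them there. A priori they only approach the boundary of the set $K$ of bounded orbits, and $\partial K$ is usually larger than $J$.

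We will use three hypotheses:

- **(H1)** $f_\Pi$ is uniformly expanding on $J_\Pi$.
- **(H2)** $f$ is uniformly expanding on $J$.
- **(H3)** $W^s(J_\Pi)$ is disjoint from the critical set $\mathcal C\subset\mathbf C^2$ of $f$.

Our result is Theorem 3.1: *under (H1)–(H3) every external ray lands, and the endpoint map is a Hölder continuous semiconjugacy from the space of rays onto $J$.* Bedford and Jonsson [BJ, Theorem 10.2] reach this conclusion under their condition (‡), which consists of (H1)–(H3) and two further assumptions. These say that the rest of the nonwandering set in $\partial K$ is a hyperbolic saddle set $S_1$, and that the unstable set of $S_1$ is the union of its unstable manifolds. We need neither. The proof also extends to $\mathbf C^k$; see the remark at the end of §3.

The proof in [BJ] first develops the laminar structure of the Green current, to show that almost every ray lands on $J$. It then excludes heteroclinic connections from $S_1$ to $J_\Pi$. For this, unstable manifolds are uniformized, and a case analysis shows that a connection would force one of them to be algebraic. The maximum principle, applied to its equation on a dense family of stable disks, gives a contradiction.

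We keep the idea of using the maximum principle on a dense family of disks, but apply it to the distance from the curves $f^j(\mathcal C)$. These curves are algebraic from the outset. They miss the stable disks by (H3), and they miss a fixed neighborhood of $J$ by (H2). It follows that the postcritical set stays a definite distance away from the disks. The inverse branches of $f^n$ are then defined on balls of fixed radius, and Montel's theorem shows that they all converge to $J$. Laminar currents and saddle sets play no part.

The paper is arranged as follows. In §1 we list the standard facts we use and show that $W^s(J_\Pi)$ accumulates on $J$. In §2 we construct the rays, obtaining the conjugacy with the homogeneous model from a single contraction. The landing theorem is proved in §3. In §4 we deduce the versions stated in terms of the critical measure and Axiom A. No result of [BJ] is assumed.

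### List of notation

| Symbol | Meaning |
|---|---|
| $f_h$ | part of $f$ homogeneous of degree $d$ |
| $[z]$ | point of $\Pi$ in the direction of $z\in\mathbf C^2-\{0\}$ |
| $K$, $A$ | set of points with bounded orbit, and $\mathbf P^2-K$ |
| $\mathcal C$, $\mathcal C_\Pi$ | critical sets of $f$ in $\mathbf C^2$ and of $f_\Pi$ in $\Pi$ |
| $P$ | $\bigcup_{j\ge1}f^j(\mathcal C)$, with no closure taken |
| $X$ | $W^s(J_\Pi)\cap\mathbf C^2$ |
| $W_a^*$ | stable disk of $a\in J_\Pi$, punctured at $a$ |
| $\mathcal E$, $\sigma$ | space of external rays and its self-map |
| $W^u(J)$ | set of points all of whose preimages tend to $J$ |

Norms and distances in $\mathbf C^2$ are Euclidean.

## §1 Green functions and the stable set of $J_\Pi$

We begin with the background results. For (a) and (b) see [HP] and [FS], for (c) see [M], for (d) see [BT], and for (e) see [Hö, §2.6].

**(a)** The maps $f$ and $f_h$ are proper, of topological degree $d^2$. The matrix $Df_h(z)$, $z\neq0$, is singular exactly when $[z]\in\mathcal C_\Pi$. The closure of $\mathcal C$ in $\mathbf P^2$ meets $\Pi$ in $\mathcal C_\Pi$.

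**(b)** The Green function $G=\lim d^{-n}\log^+|f^n|$ is continuous and plurisubharmonic (psh) on $\mathbf C^2$, and
$$G\circ f=d\,G,\qquad K=\{G=0\},\qquad G(x)=\log^+|x|+O(1).$$
The function $G_h=\lim d^{-n}\log|f_h^n|$ is continuous off the origin, and
$$G_h\circ f_h=d\,G_h,\qquad G_h(\zeta z)=G_h(z)+\log|\zeta|.$$
The support $J$ of the probability measure $\mu=(\frac1{2\pi}dd^cG)^2$ lies in $K$ and satisfies $f^{-1}J=J$.

**(c)** The set $J_\Pi$ is completely invariant and is the closure of the repelling periodic points of $f_\Pi$. Given $a,b\in J_\Pi$, there are points $b_n\in f_\Pi^{-n}a$ with $b_n\to b$. Under (H1), $J_\Pi\cap\mathcal C_\Pi=\emptyset$, and every orbit in $\Pi-J_\Pi$ converges to one of finitely many attracting cycles.

**(d)** If continuous psh functions $u_j$ converge locally uniformly to $u$, then $(dd^cu_j)^2\to(dd^cu)^2$ weakly.

**(e)** If $V$ is an algebraic hypersurface in $\mathbf C^k$, then $-\log\operatorname{dist}(\cdot,V)$ is psh on $\mathbf C^k-V$, since this set is a domain of holomorphy.

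It is clear from the definition of $X$ that $f^{-1}X=X$.

**Lemma 1.1.** *Assume (H1). Every orbit in $A$ tends either to $J_\Pi$ or to an attracting cycle of $f_\Pi$. The set $W^s(J_\Pi)$ is closed in $A$ and meets $\Pi$ in $J_\Pi$. The function $G$ is pluriharmonic on $\mathbf C^2-(K\cup X)$.*

*Proof.* The derivative of $f$ normal to $\Pi$ vanishes, so the attracting cycles of $f_\Pi$ are attracting for $f$. The union $B$ of their basins is open in $\mathbf P^2$ and contains $\Pi-J_\Pi$. An orbit in $A$ which does not tend to $J_\Pi$ has a cluster point in $\Pi-J_\Pi$, so it enters $B$. Thus $A$ is the disjoint union of $W^s(J_\Pi)$ and $B$.

Choose a linear form $\ell$ which vanishes in none of the directions of the attracting cycles. Then $G=\lim d^{-n}\log|\ell\circ f^n|$ locally uniformly on $B\cap\mathbf C^2$, so $G$ is pluriharmonic there. $\square$

**Lemma 1.2.** *Assume (H1). Then $J\subset\overline X$.*

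*Proof.* Take smooth, convex, nondecreasing functions $\chi_j$, each constant near $0$, with $\chi_j(t)\to t$ uniformly on $[0,\infty)$. By Lemma 1.1, $\chi_j\circ G$ is smooth on $\mathbf C^2-\overline X$, and there
$$dd^c(\chi_j\circ G)=\chi_j''(G)\,dG\wedge d^cG.$$
This form has square zero. By (d), $\mu$ vanishes on $\mathbf C^2-\overline X$. $\square$

## §2 The homogeneous model and external rays

In this section we assume (H1) and (H3). We parametrize $X$ by the truncated cone
$$\Gamma=\{z\ne0:\ [z]\in J_\Pi,\ G_h(z)>0\}.$$
The existence of such a parametrization is due to Bedford and Jonsson [BJ, Theorems 4.3 and 7.4] and, near $\Pi$, also to Peng [Pe]; compare [HP, Theorem 9.3]. We obtain it by the classical shadowing argument for expanding maps. This applies because, in the Euclidean metric, both $f$ and $f_h$ expand strongly near the far end of $\Gamma$.

Fix a compact neighborhood $U$ of $J_\Pi$ in $\Pi-\mathcal C_\Pi$, and put $U_R=\{z:[z]\in U,\ |z|\ge R\}$.

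**Lemma 2.1.** *There are constants $M,R$ with the following property. Let $(g,h)$ be $(f_h,f)$ or $(f,f_h)$. For each $g$-orbit $(z_n)_{n\ge0}$ in $U_R$ there is a unique $h$-orbit $(x_n)_{n\ge0}$ with $|x_n-z_n|\le M$ for all $n$.*

*Proof.* Write $D_z=Df_h(z)$. By (a) and homogeneity, $\|D_z^{-1}\|=O(|z|^{1-d})$ on $U_1$. Set
$$Q_z(u)=u-D_z^{-1}\bigl(h(z+u)-g(z)\bigr).$$
The sequence $x_n=z_n+u_n$ is an $h$-orbit if and only if
$$u_n=Q_{z_n}(u_n)+D_{z_n}^{-1}u_{n+1}\qquad(n\ge0).\tag{2.1}$$

Since $h-g$ has degree at most $d-1$, there is an $M$ with $|Q_z(0)|\le M/2$ on $U_1$. For $|u|\le M$ we have $Dh(z+u)-D_z=O(|z|^{d-2})$, and so $DQ_z(u)=O(1/|z|)$. Choose $R\geq1$ so that $\|DQ_z(u)\|\le1/4$ and $\|D_z^{-1}\|\le1/4$ whenever $z\in U_R$ and $|u|\le M$.

On the closed ball of radius $M$ in $\ell^\infty(\mathbf N,\mathbf C^2)$, the right side of (2.1) is now a $\frac12$-Lipschitz map which moves $0$ by at most $M/2$. It therefore preserves this ball and has exactly one fixed point there. $\square$

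**Proposition 2.2.** *There is a homeomorphism $\Psi:\Gamma\to X$, holomorphic on each complex line through the origin, such that*
$$f\circ\Psi=\Psi\circ f_h,\qquad G\circ\Psi=G_h,\qquad\Psi(z)=z+O(1).$$

*Proof.* Put $\Gamma_r=\Gamma\cap\{G_h\ge r\}$, and choose $r_0$ with $\Gamma_{r_0}\subset U_R$. For $z\in\Gamma_{r_0}$, let $\Psi(z)$ be the initial point of the $f$-orbit which shadows $(f_h^nz)$ as in Lemma 2.1.

Solving (2.1) by iteration from $0$ exhibits $\Psi$ as a uniform limit of rational maps without poles on $\Gamma_{r_0}$. So $\Psi$ is continuous, and holomorphic along lines. Uniqueness gives $f\circ\Psi=\Psi\circ f_h$. The bound $|f^n\Psi(z)-f_h^nz|\le M$ gives $\Psi(z)\in X$ and the other two formulas.

By (H3), $f:X\to X$ is an unbranched covering. Suppose $\Psi$ has been defined on $\Gamma_r$. Then $\Psi\circ f_h$ is defined on $\Gamma_{r/d}$, which is the product of a level set of $G_h$ in $\Gamma$ with $[r/d,\infty)$. By homotopy lifting, $\Psi$ extends to a continuous lift of $\Psi\circ f_h$ on $\Gamma_{r/d}$. Repeating this, we define $\Psi$ on all of $\Gamma$. The three formulas persist. So does holomorphy along lines, because $f$ is locally biholomorphic at the points of $X$.

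To prove injectivity, suppose $\Psi(z)=\Psi(z')$. For large $n$, the $f$-orbit of $f^n\Psi(z)$ lies in $U_R$ and is shadowed by the $f_h$-orbits of both $f_h^nz$ and $f_h^nz'$. Hence $f_h^nz=f_h^nz'$. The paths $\Psi(tz)$ and $\Psi(tz')$, $t\ge1$, then have the same image under the covering $f^n$ and the same initial point, so they coincide. Letting $t\to\infty$ gives $z=z'$.

To prove surjectivity, let $x\in X$. For large $n$, the orbit of $f^nx$ lies in $U_R$, so it is shadowed by the $f_h$-orbit of some point $w$. The $f_\Pi$-orbit of $[w]$ tends to $J_\Pi$, whence $[w]\in J_\Pi$. After increasing $n$ we have $w\in\Gamma_{r_0}$ and $f^nx=\Psi(w)$. The point $w$ has $d^{2n}$ distinct preimages under $f_h^n$, all in $\Gamma$. They are mapped injectively by $\Psi$ into $f^{-n}(f^nx)$, which has at most $d^{2n}$ points. So one of them is mapped to $x$.

Finally, $G\circ\Psi=G_h$ shows that the continuous bijection $\Psi$ is proper. Hence it is a homeomorphism. $\square$

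We can now describe the rays. Let
$$\mathcal E=\{z\neq0:\ [z]\in J_\Pi,\ G_h(z)=0\},\qquad\sigma=f_h|_{\mathcal E}.$$
This is a compact circle bundle over $J_\Pi$. For $z\in\mathcal E$ and $a=[z]$, put
$$\psi_z(\zeta)=\Psi(\zeta z)\quad(|\zeta|>1),\qquad W_a^*=\psi_z(\{|\zeta|>1\}).$$
Since $\psi_z(\zeta)=\zeta z+O(1)$, the map $\psi_z$ is an immersion near $\infty$, and by the conjugacy it is an immersion everywhere. Thus $W_a^*\cup\{a\}$ is an embedded complex disk transverse to $\Pi$.

For large $\zeta$, the orbit of $\psi_z(\zeta)$ stays close in $\mathbf P^2$ to the orbit of $a$ and is asymptotic to it. So this disk is the stable disk of $a$, the continuation of its local stable manifold. The *external rays* are the gradient lines of $G$ on the stable disks. As $G\circ\psi_z=\log|\zeta|$, they are exactly the curves
$$r\mapsto e_r(z):=\Psi(\exp(r)\,z),\qquad r>0,$$
one for each $z\in\mathcal E$. Following [BJ], we identify the space of rays with $\mathcal E$. Each $e_r$ is continuous, and
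$$f\circ e_r=e_{dr}\circ\sigma.\tag{2.2}$$

## §3 Continuous landing of rays

**Theorem 3.1.** *Let $f$ be a regular polynomial endomorphism of $\mathbf C^2$ satisfying (H1)–(H3). As $r\to0$, the maps $e_r$ converge uniformly to a Hölder continuous surjection $e:\mathcal E\to J$, and $f\circ e=e\circ\sigma$.*

The last identity will follow from (2.2). For the other assertions we may replace $f$ by an iterate, keeping the same $\Psi$; condition (H3) is preserved because $f^{-1}X=X$. So we assume that $|Df(p)v|\ge3|v|$ for all $p\in J$ and $v\in\mathbf C^2$.

Put $N=\{x:\operatorname{dist}(x,J)<2\delta\}$. If $\delta>0$ is small, then
$$|Df(y)v|\ge2|v|\quad\text{and}\quad\operatorname{dist}(y,J)\le\tfrac12\operatorname{dist}(fy,J)\qquad\text{for }y\in f^{-1}N.\tag{3.1}$$
The first inequality holds because $f$ is proper and $f^{-1}J=J$. For the second, lift a shortest segment from $fy$ to $J$ under the covering $f:f^{-1}N\to N$.

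In particular $f^{-1}N\subset N$. Since $f^{-1}N$ contains no critical point, $N$ is disjoint from the postcritical set $P$. By (3.1), therefore,
$$\operatorname{dist}(f^{-1}N,P)\ge\delta.\tag{3.2}$$
We also have $X\cap P=\emptyset$, by (H3) and the complete invariance of $X$.

The sets
$$N_n=\{x:f^{-n}x\subset N\}=\mathbf C^2-f^n(\mathbf C^2-N)$$
are open and increase with $n$. Their union is the backward basin $W^u(J)$. Each compact subset of $W^u(J)$ lies in some $N_n$, and $f^{-1}W^u(J)\subset W^u(J)$. The essential point is the following.

**Lemma 3.2.** $X\subset W^u(J)$.

We first deduce the theorem from this lemma by the usual pullback estimates, as in [DH] and [BJ, §10].

*Proof of Theorem 3.1.* Let $I_n=[d^{-n},d^{1-n}]$. The compact set $X\cap\{G\in I_0\}$ lies in some $N_m$. Hence $X\cap\{G\in I_n\}\subset N$ for $n\ge m$.

Let $\ell_n$ be the supremum over $z\in\mathcal E$ of the length of the arc $\{e_r(z):r\in I_n\}$. It is finite by the Cauchy estimates for $\psi_z$. By (2.2) and (3.1), $\ell_{n+1}\le\ell_n/2$ for $n\ge m$. So $e_r$ converges uniformly to a continuous map $e$. The second inequality in (3.1) gives $e(\mathcal E)\subset J$.

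Let $p\in J$. By Lemma 1.2 we can write $p=\lim e_{r_n}(z_n)$, and then $r_n\to G(p)=0$. Uniform convergence gives $e(z_n)\to p$. As $e(\mathcal E)$ is compact, $e$ is onto $J$.

It remains to prove Hölder continuity. Choose $\epsilon>0$ such that $|fp-fq|\ge2|p-q|$ for $p,q\in J$ with $|p-q|\le\epsilon$. Choose $\eta>0$ such that $|z-z'|\le\eta$ implies $|e(z)-e(z')|\le\epsilon$. Let $L\ge2$ be a Lipschitz constant for $\sigma$, and put $\alpha=\log2/\log L$. Suppose that
$$\eta L^{-n-1}<|z-z'|\le\eta L^{-n}$$
for some $n\ge0$. Then the points $f^je(z)=e(\sigma^jz)$ and $f^je(z')=e(\sigma^jz')$ are within $\epsilon$ of each other for $0\le j\le n$. Therefore
$$|e(z)-e(z')|\le2^{-n}\epsilon\le2\epsilon\,\eta^{-\alpha}|z-z'|^\alpha.\qquad\square$$

The proof of Lemma 3.2 rests on two observations. The first is a normal families argument, adapted from [BJ, Lemmas 10.5 and 10.6]; see also [U] for the normality of inverse branches. We will apply it both to punctured stable disks and to open balls.

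**Lemma 3.3.** *Let $Y\subset\mathbf C^2$ be a connected, locally closed complex submanifold disjoint from $P$. If $Y$ meets $W^u(J)$, then $Y\subset W^u(J)$.*

*Proof.* By connectedness it suffices to treat small coordinate balls in $Y$. So we assume that $Y$ is bounded and simply connected.

Suppose $x\in Y-W^u(J)$, and choose $y_n\in f^{-n}x-N$ for each $n$. Since $Y$ contains no critical value of $f^n$, there is a holomorphic map $g_n:Y\to\mathbf C^2$ with $f^n\circ g_n=\mathrm{id}$ and $g_n(x)=y_n$. These maps are uniformly bounded because $G\circ g_n\le G$. Let $g$ be the limit of a subsequence.

Choose $m$ with $Y\cap N_m\ne\emptyset$. For $t\in Y\cap N_m$ and $n\ge m$, we have $f^{n-m}g_n(t)\in f^{-m}t\subset N$. So (3.1) gives
$$\operatorname{dist}(g_n(t),J)\le2^{m-n}\cdot2\delta,\qquad\|Dg_n(t)\|\le2^{m-n}\max_{y\in f^{-m}t}\|Df^m(y)^{-1}\|.$$
Thus $g$ has values in $J$, and zero derivative, on a nonempty open subset of $Y$. By the identity theorem $g$ is a constant belonging to $J$. This contradicts $y_n\notin N$. $\square$

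The second observation is a minimum principle for the distance to $P$. It takes the place of the study of unstable manifolds in [BJ]. (Pseudoconvexity appears in a related setting, for complements of attractors, in [FW].)

**Lemma 3.4.** *For $b\in J_\Pi$ and $r>0$,*
$$\operatorname{dist}\bigl(W_b^*\cap\{G\ge r\},P\bigr)=\operatorname{dist}\bigl(W_b^*\cap\{G=r\},P\bigr).$$

*Proof.* It is enough to prove this with $P$ replaced by one of the algebraic curves $V=f^j(\mathcal C)$, and then to take the infimum over $j$. Choose $z\in\mathcal E$ with $[z]=b$. Since $W_b^*$ is disjoint from $V$, (e) shows that
$$u(\zeta)=-\log\operatorname{dist}(\psi_z(\zeta),V)$$
is subharmonic on $\{|\zeta|>1\}$.

The closure of $V$ meets $\Pi$ in $f_\Pi^j(\mathcal C_\Pi)$, which is disjoint from $J_\Pi$. On the other hand $\psi_z(\zeta)\to b$ as $\zeta\to\infty$, and points at bounded Euclidean distance from $\psi_z(\zeta)$ also tend to $b$. Hence $u(\zeta)\to-\infty$. So the maximum of $u$ on $\{|\zeta|\ge\exp r\}$ is attained on the circle $\{|\zeta|=\exp r\}$. $\square$

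*Proof of Lemma 3.2.* By Lemma 1.2, some $W_a^*$ meets $N$. By Lemma 3.3 it is contained in $W^u(J)$. Put $D=W_a^*\cap\{G\ge1\}$. Its boundary circle $S=W_a^*\cap\{G=1\}$ is compact, so it lies in some $N_m$.

Let $n>m$. By Proposition 2.2,
$$f^{-n}D=\bigcup_{b\in f_\Pi^{-n}a}W_b^*\cap\{G\ge d^{-n}\}.$$
The boundary circles of these punctured disks make up $f^{-n}S$, which lies in $f^{-1}N$. Thus (3.2) and Lemma 3.4 give
$$\operatorname{dist}(f^{-n}D,P)\ge\delta.$$
Moreover $f^{-n}D\subset W^u(J)$. By Lemma 3.3 again, every open ball of radius $\delta$ centered on $f^{-n}D$ is contained in $W^u(J)$.

These balls, for $n>m$, cover $X$. Indeed, let $x=\Psi(z)$ with $z\in\Gamma$. By (c) there are points $z_n\to z$ with $[z_n]\in f_\Pi^{-n}a$. For large $n$ we have $G_h(z_n)\ge d^{-n}$, so $\Psi(z_n)\in f^{-n}D$, and $\Psi(z_n)\to x$. $\square$

*Remark.* Theorem 3.1 holds in $\mathbf C^k$ for every $k\ge2$, where $J$ and $J_\Pi$ are the supports of the equilibrium measures of $f$ and $f_\Pi$. The degree $d^2$ becomes $d^k$, and the curves $f^j(\mathcal C)$ become hypersurfaces. Apart from this, §§2–3 depend on the dimension only through three facts:

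1. An $f_\Pi$-orbit which tends to $J_\Pi$ lies in $J_\Pi$.
2. For $a,b\in J_\Pi$ there are $b_n\in f_\Pi^{-n}a$ with $b_n\to b$.
3. $J\subset\overline X$.

The first follows from the analogue of (3.1) for an iterate of $f_\Pi$. For the other two we use a theorem of Briend and Duval [BD2] (see also [DS]): for a holomorphic endomorphism of projective space of degree at least $2$, the $n$th preimages of any point outside the forward orbit of the critical set equidistribute toward the equilibrium measure. Applied to $f_\Pi$ and $a$, it gives the second fact. Applied to $f$ and a point of the completely invariant set $X$, it gives the third.

## §4 The critical measure and Axiom A

The landing theorem is also stated in [BJ] for Axiom A maps, and with (H3) expressed through the critical measure $\mu_c=[\mathcal C]\wedge\frac1{2\pi}dd^cG$. Here we check that Theorem 3.1 covers these statements.

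**Proposition 4.1.** *Assume (H1). Then $\mu_c(A)=0$ if and only if (H3) holds.*

*Proof.* If (H3) holds, then $G$ is pluriharmonic near $\mathcal C\cap A$ by Lemma 1.1, so $\mu_c(A)=0$.

Conversely, suppose $\mu_c(A)=0$, and let $\nu:\tilde{\mathcal C}\to\mathcal C$ be the normalization. Then $G\circ\nu$ is harmonic on $\nu^{-1}A$. We use a standard normality argument (compare [HP], [FS]). Write locally $G\circ\nu=\operatorname{Re}\varphi$ with $\varphi$ holomorphic. By (b), the holomorphic maps $\exp(-d^n\varphi)\,f^n\circ\nu$ are, locally and for large $n$, uniformly bounded away from $0$ and $\infty$. So the maps $[f^n\circ\nu]$ are locally equicontinuous.

The attracting cycles of $f_\Pi$ lie at positive distance from $J_\Pi$. Hence each of the two alternatives in Lemma 1.1 defines an open subset of $\nu^{-1}A$. If (H3) fails, $\nu^{-1}X$ therefore contains a whole component $Z$ of $\nu^{-1}A$.

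The function $G\circ\nu$ is positive and harmonic on $Z$ and vanishes on $\partial Z$. Since $\tilde{\mathcal C}$ has no compact component, the maximum principle shows that $Z$ is not relatively compact. Thus $\nu(Z)$ accumulates at a point of $\Pi$. This point lies in $\mathcal C_\Pi$ by (a) and in $J_\Pi$ by Lemma 1.1, contrary to (H1). $\square$

Axiom A includes the requirement that $f$ be hyperbolic on its nonwandering set $\Omega\subset\mathbf P^2$. This means that over the space of backward orbits in $\Omega$ there is a continuous invariant splitting $E^s\oplus E^u$ of the tangent bundle, with $E^s$ uniformly contracted and $E^u$ uniformly expanded. The space $E^s$ depends only on the base point, and its dimension is locally constant on $\Omega$.

**Corollary 4.2.** *Suppose that $f$ is Axiom A, and that either $W^s(J_\Pi)\cap\mathcal C=\emptyset$ or $\mu_c(A)=0$. Then the conclusions of Theorem 3.1 hold.*

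*Proof.* By Proposition 4.1 it suffices to verify (H1) and (H2). The set $J$ is contained in the closure of the repelling periodic points of $f$ [BD1]. So $J\subset\Omega$ and $E^s=0$ on $J$, which is (H2).

The repelling periodic points of $f_\Pi$ are saddles for $f$. So $J_\Pi\subset\Omega$, and $E^u$ is a line over each backward orbit in $J_\Pi$. This line is the image under $Df$ of the preceding one. At points of $\Pi$ the image of $Df$ is tangent to $\Pi$. Hence $E^u=T\Pi$, which gives (H1). $\square$

In particular, the assumption $f^{-1}S_2=S_2$ made in [BJ] on the expanding part $S_2$ of $\Omega$ can be omitted.
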